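\documentclass[12pt,reqno]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Diameter with a transvection: a short proof]{A short proof of the diameter bound for classical groups generated by transvections}
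\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\SL_n(q)$, $\SU_n(\sqrt q)$, $\Sp_n(q)$ or, for even $q$, $\Or^\pm_n(q)$.
Extending work of Garonzi, Halasi, and Somlai, Eberhard showed that $\Cay(G,X)$ has diameter at most $(n\log q)^{O(1)}$ whenever the generating set $X$ includes a transvection.
We give a short proof of this theorem that does not use Kantor's classification of the irreducible groups generated by transvections.

The main tool is escape from subvarieties, applied over the prime field.
For bounded $q$ the proof is elementary.
For large $q$ it also uses Babai's conjecture in bounded rank and the classical lists of subgroups of $\SL_2(q)$ and $\SL_3(q)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a special case of Babai's conjecture \cite[Conjecture~1.7]{BS92}, according to which every connected Cayley graph of a nonabelian finite simple group $G$ has diameter at most $(\log|G|)^{O(1)}$.
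If $X$ generates a group $G$, we write $\ell_X(g)$ for the least number of factors from $X\cup X^{-1}$ needed to express $g$, and $\ell_X(S)$ for the maximum of $\ell_X$ on a subset $S$.
Thus $\ell_X(G)$ is the diameter of $\Cay(G,X)$.
Logarithms are to base $2$.

For groups of Lie type of bounded rank, the conjecture is a theorem of Breuillard--Green--Tao \cite{BGT} and Pyber--Szab\'o \cite{PS}, following Helfgott \cite{Hel}.
Only weaker bounds are known for alternating groups \cite{HS} and for classical groups of large rank \cite{HMPQ,BDH}; see \cite{EMST} for a recent account.

A programme of Pyber, described in \cite{Ebe}, would first find a short word of minimal support and then use it to reach the whole group.
In the groups considered here the elements of minimal support are the transvections.
The second task was carried out by Halasi \cite{Hal} for $\SL_n(p)$, by Garonzi, Halasi, and Somlai \cite{GHS} for odd $q\ne 9,81$, and in general by Eberhard.

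\begin{theorem}[Eberhard {\cite[Theorem~1.2]{Ebe}}]\label{thm:main}
Let $G\le \SL_n(q)$ be one of
\begin{align*}
&\SL_n(q), && n\ge 2,\\
&\SU_n(\sqrt q), && n\ge 3,\ q \text{ a square},\ (n,q)\ne(3,4),\\
&\Sp_n(q), && n\ge 4 \text{ even},\\
&\Or^\pm_n(q), && n\ge 6 \text{ even},\ q\text{ even}.
\end{align*}
If $X$ generates $G$ and some element of $X$ is a transvection, then
\[
\ell_X(G)\le (n\log q)^{O(1)}.
\]
\end{theorem}

Our purpose is to give a simpler proof.
The proof in \cite{Ebe} constructs a bounded set of short transvections that certifies the type and the field of $G$.
To do so it excludes in turn the groups in Kantor's classification \cite{Kan}, with separate arguments for symmetric, monomial, subfield, and orthogonal subgroups.
It also uses the vanishing of $H^1(\SL(V),V)$ and a theorem of Liebeck and Shalev \cite{LS}.
We need none of this.

Our starting point is that a polynomial of bounded degree which is nonzero somewhere on an orbit of $G$ is nonzero at a point reached by a short word.
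We take polynomials \emph{over the prime field}, which has two consequences.
If $q$ is bounded, we can impose equations as well as inequations.
For any $q$, we can escape from all proper subfields in a single step, because they all lie in one proper additive subgroup.

The plan is then to cover the unipotent radical of a point stabilizer by short words.
Modulo a subgroup of order at most $q$, this radical is a vector space, so it is enough to find a spanning set.
For bounded $q$, two commuting transvections give a first vector and escape gives the others.
For large $q$, we use the subgroup generated by three generic transvections to solve the one linear equation that arises.
This subgroup is identified by the following classical result, the only classification that we use.

\begin{theorem}[Dickson, Mitchell, Hartley]\label{thm:DMH}
Let $d\in\{2,3\}$ and let $H\le\SL_d(\overline{\F}_p)$ be a finite irreducible group generated by transvections.
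Up to conjugacy in $\GL_d(\overline{\F}_p)$, one of the following holds:
\begin{enumerate}
\item $H=\SL_d(r)$, or $d=3$ and $H=\SU_3(r)$, for some power $r$ of $p$;
\item $p=2$ and $H$ consists of monomial matrices;
\item $|H|$ is bounded by an absolute constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The sources are \cite{Dic} for $d=2$, and \cite{Mit} ($p$ odd) and \cite{Har} ($p=2$) for $d=3$.
The statement can also be read off from \cite[Tables~8.1--8.6]{BHR}, by taking a minimal group as in (1) that contains $H$ and inspecting its maximal subgroups.
The $p$-elements of a subfield or unitary subgroup lie in a smaller group as in (1).
Orthogonal and monomial groups have no transvections when $p$ is odd.
The other irreducible maximal subgroups have bounded order.
\end{remark}

Several ingredients are borrowed.
Escape from subvarieties is due to Eskin, Mozes, and Oh \cite{EMO}.
Linearized versions appear in \cite[Section~3]{BDH}, and the version we use is that of Becker and Breuillard \cite[Section~3]{BB}.
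Detecting the field by the traces of products of transvections comes from \cite{DPR,GHS}.
Applying the bounded-rank theorem to a subgroup generated by a few transvections is an idea from \cite{Hal,GHS}, also used in \cite{Ebe}.
What we contribute is the use of escape over $\F_p$ in place of certificates, and the passage from there to the unipotent radical.
No lemma of \cite{Hal,GHS,Ebe} is assumed.
We use freely the textbook facts about classical groups, such as Witt's theorem and generation by transvections \cite{Tay}.

\section{Bounded rank}

\begin{theorem}[Breuillard--Green--Tao \cite{BGT}, Pyber--Szab\'o \cite{PS}]\label{thm:BGT}
A finite simple group $S$ of Lie type of rank at most $m$ has diameter at most $(\log|S|)^{O_m(1)}$ with respect to every generating set.
\end{theorem}

We pass to small extensions by a folklore observation.

\begin{lemma}\label{lem:cover}
If every vertex of a connected graph is within distance $D$ of a given set of $m$ vertices, then the diameter is less than $m(2D+1)$.
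\end{lemma}
\begin{proof}
A geodesic of length $m(2D+1)$ has $m+1$ vertices at mutual distances greater than $2D$.
No two of them are within distance $D$ of the same vertex.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $Z\le N$ be normal subgroups of a finite group $H$.
Assume that $|Z|\le m$, that $[H:N]\le2$, and that $N/Z$ is simple of Lie type of rank at most $m$.
Then $H$ has diameter at most $(\log|H|)^{O_m(1)}$ with respect to every generating set.
In particular Theorem~\ref{thm:main} holds for bounded $n$.
\end{proposition}
\begin{proof}
By Schreier's lemma, $N$ is generated by elements of length at most $3$.
So by Theorem~\ref{thm:BGT} every element of $H$ is within distance $(\log|H|)^{O_m(1)}$ of $Z$, and Lemma~\ref{lem:cover} applies.
For the last claim, discard finitely many groups and take $N=G'$ and $Z=Z(G')$.
\end{proof}

The next proposition is a weak form of well-known results. It reduces the theorem to reaching one conjugacy class.

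\begin{proposition}\label{prop:class}
Let $G$ be as in Theorem~\ref{thm:main} with $n\ge8$, and let $\C$ be a conjugacy class of transvections in $G$.
Then $\ell_\C(G)\le(n\log q)^{O(1)}$.
\end{proposition}
\begin{proof}
For $\SL_n(q)$ this is row reduction.
In the other cases, for a nondegenerate subspace $Y$ of the natural module, let $G(Y)\le G$ be the pointwise stabilizer of $Y^\perp$.
If $\dim Y\in\{8,9\}$ then $\C\cap G(Y)$ generates $G(Y)$, so $\ell_\C(G(Y))\le O(\log q)^{O(1)}$ by Proposition~\ref{prop:bounded}.

Suppose $\dim Y\ge10$ and $g\in G(Y)$.
Choose a hyperbolic pair $x,y\in Y$ and a nondegenerate $8$-dimensional subspace $Y_0\le Y$ containing $x,y,gx,gy$.
By Witt's theorem some $h\in G(Y_0)$ agrees with $g$ on $x$ and $y$, and then $h^{-1}g\in G(Y\cap\gen{x,y}^\perp)$.
By induction, every element of $G$ is a product of at most $n$ elements of groups $G(Y)$ with $\dim Y\in\{8,9\}$.
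\end{proof}

\section{Escape from subvarieties}

From now on $G$ and $X$ are as in Theorem~\ref{thm:main}, $t\in X$ is a transvection, and $\C$ is its conjugacy class.
We may assume that $n$ is large and that $1\in X=X^{-1}$.

Call $g\in G$ \emph{short} if $\ell_X(g)\le(n\log q)^C$.
The exponent $C$ will increase a bounded number of times, but it is always an absolute constant.
Call $q$ \emph{large} if it exceeds a suitable absolute constant, and \emph{small} otherwise.

Let $K=\F_q$ have characteristic $p$.
We realize $G$ on a $K$-space $V$ in one of four ways.
\begin{enumerate}
\item[(L)] $G=\SL(V)$.
\item[(U)] $G=\SU(V)$, for a nondegenerate skew-hermitian form $f$ that is linear in the first variable.
\item[(S)] $G=\Sp(V)$, for a nondegenerate alternating form $f$, and $q$ is odd.
\item[(O)] $G=\Or(V)$, for a quadratic form $Q$ with polar form $f$, and $q$ is even. The radical $V^\perp$ of $f$ is either zero or a line on which $Q\ne0$.
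\end{enumerate}
The second option in (O) covers $\Sp_n(q)\cong\Or_{n+1}(q)$ for even $q$.
In case (U), $\lambda\mapsto\bar\lambda$ is the involution of $K$ and $K_0$ is its fixed field.
Otherwise $\bar\lambda=\lambda$ and $K_0=K$.

A vector $x$ is \emph{singular} if $f(x,x)=0$ in cases (U) and (S), and if $Q(x)=0$ in case (O).
Let $\Omega$ be the set of $b\in V\sm V^\perp$ that are singular in cases (U) and (S), or satisfy $Q(b)=1$ in case (O).
For $b\in\Omega$ put
\[
t_b(x)=x+f(x,b)\,b .
\]
Then $G$ is transitive on $\Omega$ and $gt_bg^{-1}=t_{gb}$.
After rescaling $f$ in case (S), we have $\C=\{t_b:b\in\Omega\}$.

In all four cases, therefore, $\C$ consists of the maps $1+b\otimes\beta$, where $(b,\beta)$ runs over one $G$-orbit in $V\oplus V^*$.
In case (L), $b$ and $\beta$ are nonzero and $\beta(b)=0$.
In the other cases, $b\in\Omega$ and $\beta=f(\cdot,b)$.
We call the members of this orbit \emph{pairs}, and we call a pair short if its transvection is short.

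By a \emph{polynomial} on an $\F_p$-space we mean a polynomial function of the $\F_p$-coordinates, with coefficients in $K$.
Note that every additive map to $K$ has degree at most $1$.

\begin{lemma}[cf.\ {\cite[Section~3]{BB}}]\label{lem:escape}
Let $G$ act linearly on an $\F_p$-space of dimension $m$, let $w$ be a vector, and let $F$ be a polynomial of degree at most $d$.
If $F$ does not vanish on the orbit $Gw$, then $F(gw)\ne0$ for some $g$ with $\ell_X(g)\le(m+1)^d$.
\end{lemma}
\begin{proof}
The polynomials of degree at most $d$ form a $G$-invariant $K$-space of dimension at most $(m+1)^d$.
Let $I_k$ be the subspace of those vanishing on $X^kw$.
Then $I_0\supseteq I_1\supseteq\cdots$ and
\[
I_{k+1}=\{E: E\circ x\in I_k\text{ for all }x\in X\}.
\]
So the chain is constant as soon as two consecutive terms agree.
Hence for $k=(m+1)^d$ every element of $I_k$ vanishes on $Gw$.
\end{proof}

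\begin{corollary}\label{cor:escape}
Let $F$ and $E$ be polynomials of bounded degree on $(V\oplus V^*)^k$.
\begin{enumerate}
\item If some $k$-tuple of pairs satisfies $F\ne0$, then so does a $k$-tuple of short pairs.
\item If $q$ is small, the same is true of the condition ``$F\ne0$ and $E=0$''.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), replace the pairs by short pairs one at a time.
Each step is Lemma~\ref{lem:escape} with $m=O(n\log q)$ and with $w$ a pair representing $t$.
For (2), apply (1) to $(1-E^{q-1})F$.
\end{proof}

\section{Three generic transvections}

Throughout this section $q$ is large. We begin with a well-known fact.

\begin{lemma}\label{lem:subfield}
There is a nonzero additive map $\Lambda:K_0\to K_0$ that vanishes on every proper subfield.
\end{lemma}
\begin{proof}
For each prime $r$ dividing $[K_0:\F_p]$, let $\sigma_r$ be an automorphism of $K_0$ of order $r$.
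Put $\Lambda=\prod_r(1-\sigma_r)$.
Each proper subfield is fixed pointwise by some $\sigma_r$, and so is killed by $\Lambda$.
On expansion $\Lambda$ is a signed sum of distinct automorphisms, so $\Lambda\ne0$ by Dedekind's lemma.
\end{proof}

Given three pairs $(b_i,\beta_i)$, write
\[
t_i=1+b_i\otimes\beta_i,\qquad a_{ij}=\beta_i(b_j),\qquad w_{ij}=a_{ij}a_{ji}\in K_0 .
\]
In cases (S) and (O) put $z=a_{23}b_1+a_{31}b_2+a_{12}b_3$.
This vector is orthogonal to $b_1,b_2,b_3$.
In case (O) we have
\begin{equation}\label{eq:Qz}
Q(z)=w_{12}+w_{13}+w_{23}+a_{12}a_{23}a_{31}.
\end{equation}

\begin{lemma}\label{lem:triple}
There are three short pairs such that
\begin{enumerate}
\item $w_{12}\ne0$, $\F_p(w_{12})=K_0$, and $w_{13},w_{23}\notin\{0,1\}$;
\item $\det(a_{ij})\ne0$ in cases \textup{(L)} and \textup{(U)}, and $Q(z)\ne0$ in case \textup{(O)};
\item $z\notin V^\perp$ in cases \textup{(S)} and \textup{(O)}.
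\end{enumerate}
\end{lemma}
\begin{proof}
We first find such pairs without regard to length.
Since $n$ is large, the entries $a_{ij}$ with $i\ne j$ can be prescribed freely, subject outside case (L) to $a_{ji}=-\bar a_{ij}$.
This can be done with $b_1,b_2,b_3$ linearly independent (modulo $V^\perp$ outside case (L)).

The possible values of $w_{12}$ include all elements $-a\bar a$ with $a\in K$, and these generate $K_0$ additively.
So we can fix $a_{12}$ and $a_{21}$ with $\Lambda(w_{12})\ne0$.
Let $\Delta$ be
\[
\det(a_{ij})=a_{12}a_{23}a_{31}+a_{13}a_{32}a_{21}
\]
in cases (L) and (U), let $\Delta=Q(z)$ in case (O), and let $\Delta=1$ in case (S).
Then
\[
F=\Lambda(w_{12})\,w_{13}(w_{13}-1)\,w_{23}(w_{23}-1)\,\Delta
\]
is a nonzero polynomial of bounded degree in the $K_0$-coordinates of the remaining free entries.
As $q$ is large, we can choose these entries so that $F\ne0$.
In cases (S) and (O) we then have $z\notin V^\perp$; we fix $y\in V$ with $f(z,y)\ne0$ and multiply $F$ by $f(z,y)$.

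Extend $\Lambda$ additively to $K$.
Then $F$ is a polynomial of bounded degree on $(V\oplus V^*)^3$, so by Corollary~\ref{cor:escape} it is nonzero at a triple of short pairs.
This triple satisfies (1)--(3).
\end{proof}

\begin{proposition}\label{prop:core}
There is a $3$-dimensional subspace $U\le V$ with the following property.
\begin{enumerate}[(a)]
\item In cases \textup{(L)} and \textup{(U)}, $V=U\oplus W$, with $W=U^\perp$ in case \textup{(U)}.
Let $H$ be $\SL(U)$ or $\SU(U)$ respectively, acting trivially on $W$.
Then every element of $H$ is short.
\item In cases \textup{(S)} and \textup{(O)}, $U\cap U^\perp=Kz$ for some $z\in\Omega$, and $t_u$ is short for all $u\in\Omega\cap(U\sm Kz)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take the pairs from Lemma~\ref{lem:triple} and let $U=\gen{b_1,b_2,b_3}$.
In cases (L) and (U), $V=U\oplus W$ with $W=\bigcap_i\ker\beta_i$, because $\det(a_{ij})\ne0$.
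In cases (S) and (O), the plane $P=\gen{b_1,b_2}$ is nondegenerate and $U=P\oplus Kz$.
Thus $U\cap U^\perp=Kz$, and a multiple of $z$ lies in $\Omega$.

Let $H=\gen{t_1,t_2}$ in case (S) and $H=\gen{t_1,t_2,t_3}$ otherwise.
Let $\bar H$ be the group that $H$ induces on $U$ in cases (L) and (U), on $P$ in case (S), and on $U/Kz$ in case (O).
Let $d\in\{2,3\}$ be the dimension of this space.
We claim that $\bar H$ is all of $\SL_3(q)$, $\SU_3(\sqrt q)$, $\SL_2(q)$, $\SL_2(q)$ in the four respective cases.

Over $\overline{\F}_p$, a nonzero invariant subspace is not killed by all the $\beta_i$.
So it contains one $b_i$, and then it contains all of them, since $a_{ij}\ne0$ for $i\ne j$.
Thus Theorem~\ref{thm:DMH} applies to $\bar H$.
In $\bar H$, the trace of $t_it_j$ is $d+w_{ij}$.
So the traces generate a field containing $K_0$, which rules out case (3) of that theorem: there $p$ and the orders of all eigenvalues would be bounded.

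Suppose case (2) holds.
Then each $t_i$ induces a transposition of the $d$ coordinate lines.
If $d=3$, these transpositions are not all equal, by irreducibility.
So $t_1t_3$ or $t_2t_3$ induces a $3$-cycle and has trace $0$.
This gives $w_{13}=1$ or $w_{23}=1$, a contradiction.
If $d=2$, we are in case (O), and $t_1t_2t_3$ swaps the two lines and has trace $0$.
But its trace is the right-hand side of \eqref{eq:Qz}, which is nonzero.

Hence $\bar H$ is conjugate to $\SL_d(r)$ or $\SU_3(r)$.
In these groups a product of two transvections has trace in $\F_r$, so $r\ge|K_0|$.
Comparing group orders by Lagrange's theorem proves the claim.

Except in case (O), $H\cong\bar H$, so all elements of $H$ are short by Proposition~\ref{prop:bounded}.
This proves (a).

\emph{Case \textup{(S)}.}
Write $b_3=u_3+cz$, where $0\ne u_3\in P$ and $c\ne0$.
For nonzero $u\in P$ we have
\[
t_3u=t_{u_3}u+cf(u,u_3)z .
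\]
The first term is a nonzero vector of $P$, and the coefficient of $z$ takes every value in $K$ as $u$ varies.
Since $H$ fixes $z$ and is transitive on $P\sm\{0\}$, it follows that $U\sm Kz= Ht_3Hb_1$.
So each $t_u$ with $u\in U\sm Kz$ is conjugate to $t_1$ by a short element.

\emph{Case \textup{(O)}.}
Since $Q(u+\lambda z)=Q(u)+\lambda^2Q(z)$, the form $Q$ takes each value exactly once on each coset of $Kz$ in $U$.
It follows that $H$ is transitive on $\Omega\cap(U\sm Kz)$.
It also follows that any $h$ in the kernel of $H\to\bar H$ fixes $U$ pointwise.
Then $(h-1)V\le U\cap U^\perp=Kz$, and the only such isometries are $1$ and the reflection in $z$.
So the kernel has order at most $2$, and all elements of $H$ are short by Proposition~\ref{prop:bounded}.
This proves (b).
\end{proof}

\section{Translations}

In case (L), let $\phi\in V^*$ be nonzero and put $e=0$.
In the other cases, let $e$ be a nonzero singular vector and put $\phi=f(\cdot,e)$.
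Let $G_\phi$ be the stabilizer of $\phi$ and $e$, and let
\[
M=\ker\phi/Ke .
\]
We use the same letter for a vector of $\ker\phi$ and its image in $M$.
An element $1+b\otimes\beta$ of $\C$ lies in $G_\phi$ whenever $\phi(b)=0$.

Call $g\in G_\phi$ a \emph{translation by} $m\in M$ if it acts on $V/Ke$ as $1+m\otimes\phi$.
(Outside case (L) these are the transformations of Eichler and Siegel.)
A product of translations by $m$ and $m'$ is a translation by $m+m'$.
Conjugation by $s\in G_\phi$ turns a translation by $m$ into a translation by $sm$.
Call $m\in M$ \emph{short} if some translation by $m$ is short.

Suppose $\phi(b)=0$ and $b,b+\lambda e\in\Omega$.
On $V/Ke$, the transvection $t_{b+\lambda e}$ acts as $1+b\otimes(f(\cdot,b)+\bar\lambda\phi)$.
Hence
\begin{equation}\label{eq:eichler}
t_b^{-1}t_{b+\lambda e}\ \text{ is a translation by }\ \bar\lambda b .
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma~2.1]{GHS}}]\label{lem:span}
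Let $A\le M$ be an additive subgroup consisting of short vectors, and let $\Sigma\subseteq G_\phi$ be a set of short elements.
If no proper $\Sigma$-invariant subgroup of $M$ contains $A$, then every vector of $M$ is short.
\end{lemma}
\begin{proof}
We may assume $1\in\Sigma$.
Let $r=\lfloor\log|M|\rfloor=O(n\log q)$, so that a chain of subgroups of $M$ has at most $r$ strict inclusions.
The subgroups $\sum_{s\in\Sigma^k}sA$ increase strictly with $k$ until they become $\Sigma$-invariant.
Hence $M=\sum_{s\in\Sigma^r}sA$.
After discarding redundant summands, at most $r$ remain.
So for each $m\in M$ there is a translation by $m$ that is a product of at most $r$ conjugates of short translations by elements of $\Sigma^r$.
\end{proof}

\begin{proposition}\label{prop:translations}
We can choose $\phi$ and $e$ so that every vector of $M$ is short.
If $q$ is large, we can do so with $e\in U$ and $\phi|_U\ne0$, where $U$ is as in Proposition~\ref{prop:core}.
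\end{proposition}

\subsection{Small fields}

\begin{proof}[Proof of Proposition~\ref{prop:translations} for small $q$]
In case (L), write $t=1+v\otimes\phi$.
Then $t$ is itself a translation by $v$.

In the other cases write $t=t_v$.
There are $b\in\Omega$ and $y\in v^\perp$ with $f(b,v)=0$ and $f(b,y)\ne0$.
Keeping $y$ fixed, we may assume by Corollary~\ref{cor:escape}(2) that $t_b$ is short.
The vectors $b$ and $v$ are orthogonal and independent modulo $V^\perp$.
Hence $e=b-v$ is a nonzero singular vector orthogonal to $v$, and $v\notin Ke+V^\perp$.
By \eqref{eq:eichler}, $t_v^{-1}t_b$ is a translation by $v$.

In every case, then, $A=\F_pv\le M$ consists of short vectors.
Let $\C_\phi$ be the set of $1+b\otimes\beta\in\C$ with $\phi(b)=0$, and let $\Sigma$ be the set of its short elements.
Let $B$ be a $\Sigma$-invariant subgroup of $M$ containing $v$.
By Lemma~\ref{lem:span} it suffices to show that $B=M$.

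First, $B$ is invariant under all of $\C_\phi$.
Otherwise there are $m\in B$, an additive map $\psi:V\to\F_p$ vanishing on the preimage of $B$, and a pair $(b,\beta)$ such that
\[
\phi(b)=0,\qquad \psi(\beta(m)b)\ne0 .
\]
By Corollary~\ref{cor:escape}(2) some short pair satisfies the same conditions.
This contradicts the $\Sigma$-invariance of $B$.

Now $\C_\phi$ generates on $M$ the classical group of the same type as $G$, and $B$ contains the orbit of $v$ under this group.
In case (L) the orbit is $M\sm\{0\}$.
In the other cases it is the analogue $\Omega_M$ of $\Omega$ for the space $M$.
Every singular $m\in M$ is a difference $(b+m)-b$ of two elements of $\Omega_M$, with $b\perp m$.
The singular vectors generate $M$ additively, so $B=M$.
\end{proof}

\subsection{Large fields}

\begin{proof}[Proof of Proposition~\ref{prop:translations} for large $q$]
We use the notation of Proposition~\ref{prop:core}.
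In case (L), let $\phi$ be a nonzero functional vanishing on $W$.
Otherwise let $e\in U\sm U^\perp$ be singular.
Then $\phi|_U\ne0$.
Put $A=(U\cap\ker\phi)/Ke$, so that $M/A\cong V/U$.
We prove two statements.
\begin{enumerate}[(i)]
\item Every vector of $A$ is short.
\item For each nonzero $\psi\in V^*$ vanishing on $U$, there are a short $s\in G_\phi$ and $m\in A$ with $\psi(sm)\ne0$.
\end{enumerate}
By (ii), the $K$-subspaces $sA$ with $s$ short have sum $M$.
The proposition then follows from (i) and Lemma~\ref{lem:span}.

\emph{Cases \textup{(L)} and \textup{(U)}.}
For $m\in U\cap\ker\phi$, the group $H$ contains a translation by $m$.
In case (L) it is $1+m\otimes\phi$.
In case (U) it is
\[
x\mapsto x+\phi(x)m+\bigl(f(x,m)+c\,\phi(x)\bigr)e,\qquad\text{where } c-\bar c=f(m,m).
\]
This proves (i).

For (ii), write $b=u+w$ with $u\in U$ and $w\in W$.
There is a pair $(b,\beta)$ with
\[
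\psi(b)\,\beta(u)\ne0 .
\]
Indeed, in case (L) take any $u\ne0$, any $w$ with $\psi(w)\ne0$, and $\beta$ with $\beta(u)=-\beta(w)=1$.
In case (U) take $w$ nonsingular with $\psi(w)\ne0$, and $u$ with $f(u,u)=-f(w,w)$.
By Corollary~\ref{cor:escape}(1) we may assume that the pair is short.

Conjugating by $h\in H$ replaces $u$ by $hu$ and changes neither $\psi(b)$ nor $\beta(u)$.
We can choose $h$ so that $\phi(hu)=0$.
This is clear in case (L).
In case (U), $f(u,u)=\beta(u)\ne0$, so $u^\perp\cap U$ is a hyperbolic plane, and $H$ is transitive on the singular points of $U$.
So we may assume $\phi(u)=\phi(b)=0$.
Then $s=1+b\otimes\beta$ lies in $G_\phi$, $u\in A$, and $\psi(su)=\beta(u)\psi(b)\ne0$.

\emph{Cases \textup{(S)} and \textup{(O)}.}
Here $A=Kz$.
For $\lambda\ne0$ the vector $z+\lambda e$ lies in $\Omega\cap(U\sm Kz)$, so its transvection is short.
By \eqref{eq:eichler}, $(\lambda'-\lambda)z$ is short for all $\lambda,\lambda'\ne0$.
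This proves (i).

Three hyperplanes and a quadric do not cover $V$, so there is $b\in\Omega$ with
\[
\psi(b)\,\phi(b)\,f(z,b)\ne0 .
\]
By Corollary~\ref{cor:escape}(1) we may assume that $t_b$ is short.
The functional $\phi\circ t_b=\phi+\phi(b)f(\cdot,b)$ does not vanish at $z$.
Its kernel in $U$ is therefore a complement $\Pi$ to $Kz$, and so is a nondegenerate plane.

If $\Pi$ were orthogonal to $b$, then $\phi$ would vanish on $\Pi+Kz=U$, which is false.
So at most one of the $q+1$ points of $\Pi$ is orthogonal to $b$.
In case (O) at most two of them are singular.
Hence there is $u\in\Omega\cap\Pi$ with $f(u,b)\ne0$.

Let $s=t_bt_ut_b^{-1}$, which is short.
It is the transvection of the vector $t_bu=u+f(u,b)b$, which lies in $\ker\phi$ by the definition of $\Pi$.
Thus $s\in G_\phi$, and
\[
\psi(sz)=f(u,b)^2f(z,b)\,\psi(b)\ne0 .\qedhere
\]
\end{proof}

\section{Bounding the diameter}

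\begin{proposition}\label{prop:all}
Every element of $\C$ is short.
\end{proposition}
\begin{proof}
Take $\phi$ and $e$ from Proposition~\ref{prop:translations}.
Fix $e'$ with $\phi(e')=1$, choosing $e'\in U$ if $q$ is large.
Let $x$ be a nonzero vector in case (L), and an element of $\Omega$ otherwise.
The functional $\phi$ does not vanish on the orbit $Gx$, so by Lemma~\ref{lem:escape} there is a short $g$ with $\lambda=\phi(gx)\ne0$.
A translation by $e'-\lambda^{-1}gx$ sends $gx$ into $\lambda e'+Ke$.
Thus
\begin{equation}\label{eq:move}
\text{some short element sends $x$ into } K^\times e'+Ke .
\end{equation}

\emph{Case \textup{(L)}.}
Here $e=0$, so by \eqref{eq:move} any $1$-dimensional subspace can be sent to any other by a short element.
Apply Proposition~\ref{prop:translations} to the action of $G$ on $V^*$.
It gives a nonzero $y\in V$ such that all transvections of the form $1+y\otimes\xi$ are short.
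Every transvection is conjugate to one of these by a short element.

\emph{Cases \textup{(U)}, \textup{(S)}, \textup{(O)}.}
Let $\Omega_0=\Omega\cap(K^\times e'+Ke)$.
If $q$ is large then $\Omega_0\subseteq U\sm\ker\phi$, so $t_u$ is short for all $u\in\Omega_0$ by Proposition~\ref{prop:core}.
By \eqref{eq:move}, each $t_x$ is conjugate to one of these by a short element.

If $q$ is small then $|\Omega_0|\le q^2$ is bounded.
By \eqref{eq:move} and Lemma~\ref{lem:cover}, the Schreier graph of $X$ on $\Omega$ has diameter at most $(n\log q)^{O(1)}$.
So each $t_x$ is conjugate to $t$ by a short element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $n$ this is Proposition~\ref{prop:bounded}.
For large $n$, Propositions~\ref{prop:all} and~\ref{prop:class} give
\[
\ell_X(G)\le\ell_X(\C)\,\ell_\C(G)\le(n\log q)^{O(1)} .\qedhere
\]
\end{proof}

\end{document}
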